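# An elementary proof that commutative idempotent binars of order at most four are tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and DeMeo proved that every commutative idempotent binar with at most four elements has a tractable constraint satisfaction problem. We give a short proof from first principles. One algorithm, combining local consistency with Gaussian elimination modulo 3, handles all these algebras at once, with constraints of unbounded arity.

## 1. Introduction

A *commutative idempotent binar* (CIB) is a set with a multiplication satisfying $xy=yx$ and $xx=x$. Associativity is not assumed.

An *instance* consists of a finite set $V$ of variables, a CIB $B_x$ for each $x\in V$, and a list of *constraints*. A constraint with *scope* $X\subseteq V$ is a subalgebra $R\le\prod_{x\in X}B_x$, given as a list of tuples. A *solution* is an element of $\prod_{x\in V}B_x$ whose restriction to each scope lies in the corresponding constraint.

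**Theorem.** *There is a polynomial-time algorithm that decides whether an instance with $|B_x|\le4$ for all $x$ has a solution.*

**Previous results.** The main result of Bergman and DeMeo [4] is the case where all $B_x$ are subalgebras of one fixed CIB of order at most four. Their proof uses the Absorption Theorem [2], the bounded width theorem [3], the few subpowers algorithm [8], tame congruence theory, commutator theory, Mal'tsev products, Płonka sums, and the Barto–Kozik Rectangularity Theorem. It ends with a classification that includes a check of 32 multiplication tables, and different cases need different algorithms.

Tractability also follows from the much harder general dichotomy theorem of Bulatov [6] and Zhuk [10, 12]. More recently, Zhuk [13] showed that the singleton BLP+AIP algorithm solves every finite multi-sorted template with a weak near-unanimity polymorphism and domains of size at most seven. His proof constructs palette symmetric terms in small Taylor algebras.

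**What is new.** The contribution is the proof. It uses none of these theorems and no enumeration of algebras. Its only outside ingredient is Gaussian elimination. It also allows different CIBs in the same instance, so it gives slightly more than [4].

The main simplification is to define absorption by repeated multiplication. The structure theory we need then follows directly from $xy=yx$ and $xx=x$. It shows that values in minimal absorbing subalgebras can be chosen greedily, except where the three-element quasigroup appears. There we solve linear equations.

**Credit for ideas.** Absorption is due to Barto and Kozik. Lemmas 1 and 2 are CIB counterparts of their Absorption and Rectangularity Theorems, and Lemma 1 adapts Zhuk's arguments about centers [11, 5]. Lemma 4 and the greedy construction adapt classical near-unanimity arguments [1, 7]. Our good elements play a role similar to Brady's stable elements [5]. Step 3 of the algorithm is the least-block idea of Marković and McKenzie [9], also used in [4]. Everything we need is proved below.

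## 2. Absorption

All algebras are finite nonempty CIBs, and one-element algebras count as simple. We write $r_K$ and $R_K$ for the projections of a tuple and a relation to a set $K$ of coordinates. The notation $R\le_{sd}\prod B_i$ means that $R$ is a *subdirect* subalgebra: it projects onto each $B_i$.

Singletons are subalgebras. Hence any nonempty relation defined from subalgebras by conjunction, existential quantification and fixing coordinates is again a subalgebra.

A subalgebra $C$ *absorbs* $A$, written $C\lhd A$, if for some $k$
$$(\cdots((ac_1)c_2)\cdots)c_k\in C\qquad\text{for all }a\in A\text{ and }c_1,\dots,c_k\in C.$$
Directly from the definition, absorption is transitive and is preserved by finite products, and by images and preimages under surjective homomorphisms. Also, if $C\lhd A$ meets $D\le A$, then $C\cap D\lhd D$.

An algebra is *absorption-free* if no proper subalgebra absorbs it. Following [4], a *mass* of $A$ is a minimal absorbing subalgebra. Equivalently, it is an absorbing subalgebra that is itself absorption-free. We use the following consequences freely.

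- An absorbing subalgebra contains every absorption-free subalgebra that it meets. In particular, two masses that meet are equal.
- Homomorphic images of absorption-free algebras are absorption-free. So surjective homomorphisms send masses to masses.
- Finite products of absorption-free algebras are absorption-free. Indeed, if $C\lhd A\times B$ contains $(a,b)$, then it contains $\{a\}\times B$, and hence every $A\times\{b'\}$.

**Lemma 1.** *Let $A,B$ be absorption-free and $R\le_{sd}A\times B$. Put $N(a)=\{b:(a,b)\in R\}$. Each of the following conditions implies $R=A\times B$.*

*(a) Some $N(a)$ equals $B$.*

*(b) Any two elements of $B$ lie in a common $N(a)$.*

*(c) $B$ is simple and $R$ is not the graph of a map $A\to B$.*

*Proof.* (a) Let $C$ be the subalgebra $\{c\in A:N(c)=B\}$. For $a\in A$ and $c\in C$ we have
$$N(ac)\supseteq N(a)B\supseteq N(a).$$
If the second inclusion is an equality, then $N(a)\lhd B$, so $N(a)=B$. Thus multiplying $a$ by an element of $C$ strictly enlarges $N(a)$ until it equals $B$. Hence $C\lhd A$, and so $C=A$.

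(b) Suppose that every subset of $B$ of size at most $m$ lies in some $N(a)$, where $m\ge2$. For $Y\subseteq B$ of size $m-1$, the subalgebra
$$\{(u,v)\in B^2:\ Y\cup\{u,v\}\subseteq N(a)\text{ for some }a\}$$
is reflexive and contains $\{y\}\times B$ for $y\in Y$. By (a) it equals $B^2$. So the supposition holds for $m+1$. By induction some $N(a)$ equals $B$, and (a) applies.

(c) The subalgebra $T=\{(u,v):u,v\in N(a)\text{ for some }a\}$ is reflexive and symmetric, and is not the equality relation. Its transitive closure is a congruence, hence equals $B^2$. So repeated relational squaring turns $T$ into $B^2$. But by (b), a reflexive symmetric $U\le B^2$ with $U\circ U=B^2$ already equals $B^2$. Therefore $T=B^2$, and (b) applies to $R$. ∎

A CIB is a *quasigroup* if $xy=xy'$ implies $y=y'$.

**Lemma 2.** *Let $R\le_{sd}\prod_{i\in I}S_i$, where each $S_i$ is simple and absorption-free.*

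*(a) Every $i\in I$ lies in a set $J\subseteq I$ for which the projection $R\to\prod_{j\in J}S_j$ is an isomorphism. In particular, $R$ is absorption-free.*

*(b) Suppose that $a\in\prod S_i$ is not in $R$, but $a_K\in R_K$ for every $K\subsetneq I$. Then the $S_i$ are all isomorphic. If $|I|\ge3$, they are quasigroups with more than one element.*

*Proof.* (a) Start with $J=\{i\}$ and examine the other coordinates in turn, maintaining $R_J=\prod_{j\in J}S_j$. This product is absorption-free. By Lemma 1(c), the next coordinate either can be added to $J$ or is, on $R$, a function of the coordinates in $J$. In the latter case we skip it. At the end, the projection to $J$ is bijective.

(b) No coordinate $i$ is a function of a set $L\subsetneq I\setminus\{i\}$ of coordinates. Otherwise, take $r\in R$ agreeing with $a$ outside $i$. Since $a_{L\cup\{i\}}\in R_{L\cup\{i\}}$, we would get $r_i=a_i$, and so $a\in R$.

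Therefore the procedure in (a), applied to a proper projection of $R$, never skips a coordinate. So every proper projection is a full product. Since $R$ is not full, Lemma 1(c) shows that each coordinate is a function of all the others, which can be chosen freely. Fixing all but two coordinates thus gives an isomorphism between the two remaining factors. The factors are nontrivial because $R$ is not full.

If $|I|\ge3$, fixing all but three coordinates gives a homomorphism $f:S_1\times S_2\to S_3$ that is bijective in each argument. Suppose $xy=xy'$ in $S_1$. Fix $v\in S_2$, and put $p=f(y,v)$ and $q=f(y',v)$. Every $z\in S_3$ has the form $f(x,u)$, so
$$zp=f(xy,uv)=f(xy',uv)=zq.$$
Hence $p=pp=pq=qp=qq=q$, and therefore $y=y'$. ∎

## 3. Algebras of order at most four

Let $Q$ be the CIB on $\mathbb F_3$ with multiplication $xy=-x-y$.

**Lemma 3.** *Let $|B|\le4$.*

*(a) If $B$ is a quasigroup with more than one element, then $B\cong Q$.*

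*(b) If $Q$ is a mass of $B$, then $QB\subseteq Q$, and $B$ has no other mass.*

*(c) If $B$ is absorption-free and not simple, then its elements can be named $0,1,2,3$ so that $0\cdot1=0$ and the partition $\{0,1\},\{2\},\{3\}$ is a congruence with simple quotient.*

*Proof.* (a) For fixed $a$, the two-element sets $\{x,y\}$ with $xy=a$ partition $B\setminus\{a\}$. So $|B|$ is odd, hence equals 3. By cancellation, the product of two distinct elements is the third, as in $Q$.

(b) There is at most one element $e\notin Q$. If $eq=e$ for some $q\in Q$, repeated multiplication by $q$ never moves $e$ into $Q$, contrary to absorption. So $QB\subseteq Q$. Multiplying an element of $Q$ repeatedly by elements of a mass now shows that this mass meets $Q$, and so equals $Q$.

(c) A two-element CIB can be written as $\{0,1\}$ with $0\cdot 1=0$, and then $\{0\}$ absorbs it. So $B$ has no two-element quotient. A proper nontrivial congruence must therefore have three blocks, of sizes $2,1,1$, and its quotient is simple. The two-element block is a subalgebra. ∎

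Call the algebras in (c) *doubled*, and fix such a naming for each. Let $\bar B$ be the three-element quotient if $B$ is doubled, and let $\bar B=B$ otherwise. Then **every mass of $\bar B$ is simple**, since a non-simple mass would be doubled and so would be the whole algebra. Bars also denote the coordinatewise images of tuples and relations.

An algebra has *type $Q$* if it has a mass isomorphic to $Q$. We identify that mass with $Q$. An element is *good* if it lies in a mass, and a tuple is good if all its entries are good.

**Lemma 4.** *Let $R\le\prod_{i\in I}B_i$ with all $|B_i|\le4$, and let $C_i\lhd B_i$ for $i\in J\subseteq I$. If $R_K$ meets $\prod_{i\in K}C_i$ for every $K\subseteq J$ with $|K|\le7$, then it does so for $K=J$.*

*Proof.* The chain $B_i\supseteq B_iC_i\supseteq(B_iC_i)C_i\supseteq\cdots$ decreases strictly until it reaches $C_i$, which takes at most three steps. By commutativity, the product
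$$((y_1y_2)(y_3y_4))((y_5y_6)(y_7y_8))$$
therefore lies in $C_i$ whenever at least seven of its arguments do.

Now induct on $|K|\ge8$. Choose distinct $i_1,\dots,i_8\in K$. For each $\ell$, choose a tuple of $R$ whose $i$-th entry is in $C_i$ for all $i\in K\setminus\{i_\ell\}$. The displayed product of these eight tuples has its $i$-th entry in $C_i$ for all $i\in K$. ∎

**Lemma 5 (extension).** *Let $R\le_{sd}\prod_{i\in I}B_i$, where each $B_i$ has order at most four and has only simple masses. Let $W$ be the set of coordinates of type $Q$, and let $u\in R_W\cap Q^W$. Let $a$ be a good tuple on a set $J\subseteq I\setminus W$, with $a_K\in R_K$ for all $K\subseteq J$ of size at most seven. Then some good tuple of $R$ extends both $a$ and $u$.*

*Proof.* For $i\in J$, let $C_i$ be the mass containing $a_i$. The set $\{r\in R:r_i\in C_i\text{ for all }i\in J\}$ is nonempty by Lemma 4. It absorbs $R$, so it contains a mass $M$ of $R$.

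Each projection $M_i$ is a mass of $B_i$, so all tuples of $M$ are good. Moreover, $M_i=C_i$ for $i\in J$, and $M_i=Q$ for $i\in W$ by Lemma 3(b).

For every $K\subseteq I$ we have
$$M_K=R_K\cap\prod_{i\in K}M_i. \tag{1}$$
Indeed, the right side contains $M_K$, so it is subdirect in $\prod_{i\in K}M_i$. By Lemma 2(a) it is absorption-free. It is absorbed by $M_K$ because $M_K\lhd R_K$, and (1) follows.

Let $c$ be the tuple on $J\cup W$ formed by $a$ and $u$. It suffices to show that $c\in M_{J\cup W}$. If not, take a minimal $K$ with $c_K\notin M_K$. By (1), $c_K\notin R_K$, so $K\not\subseteq W$. By Lemma 2(b), the $M_i$ with $i\in K$ are all isomorphic. Hence none is isomorphic to $Q$, and $K\subseteq J$. Lemmas 2(b) and 3(a) now give $|K|\le2$, contradicting the hypothesis on $a$. ∎

For $a\in\bar B$, define its *lift* $\hat a\in B$ as follows. If $a$ is the block $\{0,1\}$ of a doubled algebra, put $\hat a=0$. Otherwise $\hat a$ is the unique preimage of $a$. Tuples are lifted coordinatewise.

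**Lemma 6 (lifting).** *Let $R\le_{sd}\prod B_i$ with all $|B_i|\le4$. If $a\in\bar R$ is good, then $\hat a\in R$.*

*Proof.* Let $C_i=B_i$ if $B_i$ is doubled, and otherwise let $C_i$ be the mass containing $a_i$. The relation $R\cap\prod C_i$ contains a preimage of $a$ and absorbs $R$. Its $i$-th projection absorbs $B_i$ and lies in the mass $C_i$, so it equals $C_i$. Passing to this relation, we may assume that all $B_i$ are absorption-free.

Let $F$ be the subalgebra $\{r\in R:\bar r=a\}$. Its tuples agree with $\hat a$ except possibly at the coordinates $i$ where $B_i$ is doubled and $a_i=\{0,1\}$. Fix such an $i$. Lemma 2(a) gives an isomorphism
$$\bar R\to\bar B_i\times D,\qquad \bar r\mapsto(\bar r_i,p(\bar r)),$$
with $D$ absorption-free. The relation $\{(r_i,p(\bar r)):r\in R\}$ is subdirect in $B_i\times D$. It contains $\{2\}\times D$, because $\{2\}$ is a block. By Lemma 1(a) it contains $(0,p(a))$. So some tuple of $F$ has entry $0$ at $i$.

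Choose such a tuple for each of these coordinates and multiply them in any order. Since $0\cdot0=0\cdot1=0$, the product is $\hat a$. ∎

## 4. Proof of the theorem

### The algorithm

For every $K\subseteq V$ with $|K|\le8$, add a constraint $P^K$, initially equal to $\prod_{x\in K}B_x$.

**Step 1.** Repeat the following until nothing changes. For each constraint $R$, including the added ones, and each subset $K$ of its scope with $|K|\le8$, replace $P^K$ by $P^K\cap R_K$ and delete the tuples $r\in R$ with $r_K\notin P^K$. If a constraint becomes empty, reject. Otherwise replace each $B_x$ by $P^{\{x\}}$.

This step preserves the solutions. Afterwards every constraint is a subdirect subalgebra, and $R_K=P^K$ for all $R$ and $K$ as above. The same holds for the *quotient instance*, which has domains $\bar B_x$ and constraints $\bar R$.

**Step 2.** Let $x_1,\dots,x_m$ be the variables for which $\bar B_x$ has type $Q$, and put $W_j=\{x_1,\dots,x_j\}$. Let $E_j$ be the following system in the unknown $u\in Q^{W_j}$:
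$$u_{X\cap W_j}\in\bar R_{X\cap W_j}\cap Q^{X\cap W_j}\qquad\text{for every constraint }R\text{ with scope }X.$$
If $E_m$ is solvable, accept.

**Step 3.** Otherwise, take the least $j$ for which $E_j$ is unsolvable. Here $j\ge1$, since $E_0$ is trivially solvable. If $\bar B_{x_j}=Q$, reject. If not, then $B_{x_j}=\bar B_{x_j}=Q\cup\{e\}$. Set $P^{\{x_j\}}=\{e\}$ and return to Step 1.

### Running time

We add $O(|V|^8)$ constraints of bounded size, and Step 1 only deletes tuples. The quotient and the masses of each domain are found in constant time.

Each set on the right side of $E_j$ is closed under $y(xz)=x-y+z$. So it is empty or an affine subspace over $\mathbb F_3$, and we have a list of its points. Gaussian elimination finds equations for these subspaces and decides $E_j$ in polynomial time.

Each return to Step 1 turns a four-element domain into a singleton, so there are at most $|V|$ returns. The algorithm therefore runs in polynomial time.

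### Step 3 loses no solutions

It suffices to show that no solution $s$ of the quotient instance has $s_{x_j}\in Q$. Suppose that $s$ is such a solution, and let $u$ solve $E_{j-1}$.

Put $t(a,b)=(ab)((ab)b)$. In an algebra of type $Q$, Lemma 3(b) and the identity $x(xy)=y$ of $Q$ give
$$t(a,b)\in Q\ \text{ if }a\in Q,\qquad t(a,b)=b\ \text{ if }b\in Q.$$
Define $v\in Q^{W_j}$ by $v_x=t(u_x,s_x)$ for $x\in W_{j-1}$, and $v_{x_j}=s_{x_j}$.

Given a constraint $R$ with scope $X$, choose $r\in\bar R$ agreeing with $u$ on $X\cap W_{j-1}$. Then $t(r,s_X)\in\bar R$ agrees with $v$ on $X\cap W_j$. So $v$ solves $E_j$, a contradiction.

In particular, the algorithm rejects only instances that have no solution.

### An accepted instance has a solution

Let $u$ solve $E_m$, and put $W=W_m$. Call a good tuple $a\in\prod_{x\in J}\bar B_x$, with $J\subseteq V\setminus W$, *admissible* if $a_K\in\bar P^K$ for every $K\subseteq J$ with $|K|\le7$. The empty tuple is admissible. We show that an admissible tuple $a$ extends admissibly to any variable $z\notin J\cup W$.

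Let $K$ range over the subsets of $J$ of size at most six, and form the relation
$$T=\bigl\{\bigl((y^K)_K,\,b\bigr):\ (y^K,b)\in\bar P^{K\cup\{z\}}\text{ for every }K\bigr\}.$$
Each tuple $y^K$ has its own copy of the coordinates in $K$, so the conditions share only $b$. Thus $T$ is subdirect. It has no coordinate of type $Q$.

Consider the good partial assignment given by $y^K=a_K$ for all $K$. Any seven or fewer of its entries extend to a tuple of $T$. To see this, let $L\subseteq J$ be the set of at most seven variables that these entries copy. Extend $a_L\in\bar P^L$ to $(a_L,b)\in\bar P^{L\cup\{z\}}$. Then, separately for each $K$, extend $(a_{K\cap L},b)$ to a tuple of $\bar P^{K\cup\{z\}}$. Step 1 guarantees that all these extensions exist.

Lemma 5, applied to $T$, now gives a good $b\in\bar B_z$ with $(a_K,b)\in\bar P^{K\cup\{z\}}$ for all $K$. This is the required admissible extension.

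By induction there is an admissible tuple $a$ on $V\setminus W$. Together with $u$, it forms a good assignment $s$ on $V$. For each constraint $R$ with scope $X$, Lemma 5 applies to $\bar R$, $a_{X\setminus W}$ and $u_{X\cap W}$, and gives $s_X\in\bar R$. Lemma 6 then gives $\hat s_X\in R$. Hence $\hat s$ is a solution. ∎
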